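\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1: }}{\hspace*{\fill}\rule{1ex}{1ex}\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\br}{{\bf r}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\df}{\operatorname{def}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\rightline{Claude. Autonomous unpublished manuscript}
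\vspace{1cm}
\begin{center}{\Large\bf The Euler Equations from Quantum Dynamics\\[8pt]
without a Maxwellian Cutoff}\end{center}

\begin{abstract}
Nachtergaele and Yau obtained the Euler equations for interacting fermions from
an ergodicity hypothesis and two cutoff assumptions on the dynamics. We show
that their first cutoff is violated for every potential in their class, and we
give a derivation that uses neither. For general flows, a bounded momentum
moment of order above four makes the Euler limit equivalent to a tail condition
on mean energy currents. For isothermal flows, for the incompressible limit, and
for compressible flows at zero temperature, no cutoff or moment assumption is
needed. An ergodicity hypothesis is retained throughout.
\end{abstract}

\tableofcontents

\section{Main notations}

\begin{tabular}{p{2.3cm}p{12cm}}
$\e$ & Scaling parameter. The particles move on $\e^{-1}\TT$, where $\TT$ is the
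 unit three-torus, and $(T,X)=(\e t,\e x)$.\\
$\Lambda_\ell,\ Q$ & The cube $[0,\ell)^3$, with $\ell$ an integer, and $Q=\Lambda_1$.\\
$Q'$ & A fixed cube, made of integer translates of $Q$, which contains all
 points within the range of the interaction from $Q$.\\
$\tau_x,\ N_B$ & Translation by $x$, and the number of particles in the set $B$.\\
$\gamma_X,\ \gamma_{T,X}$ & States seen from the point $X$:
 $\gamma_X=\gamma\circ\tau_{X/\e}$ and $\gamma_{T,X}=\gamma_{T/\e}\circ\tau_{X/\e}$.\\
$\bu,\ \bw_j$ & The five conserved quantities in $Q$, and their currents in direction $j$.\\
$q,\ A_j(q)$ & Their macroscopic counterparts.\\
$E,\ Y$ & Positive local observables which dominate the stress and the energy current.\\
$\lambda,\ \psi(\lambda)$ & Lagrange multipliers, with $\lambda^4=\beta$, and $\beta$ times the pressure.\\
$N_p(t)$ & Occupation number in $\gamma_t$ of the plane wave with momentum $p$.\\
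$\cS$ & Translation invariant infinite-volume states of finite energy density.
\end{tabular}

\subsection{A convention}

All states are gauge invariant, and those on the torus have finite energy.
Unbounded observables, and inequalities between them, are read as quadratic
forms. A repeated spatial index is summed, and integrals $dX$ are over $\TT$.
Positive constants $c,C$ may change from line to line and never depend on $\e$.

We use the standard properties of the von Neumann entropy $S$ \cite{We}:
concavity, subadditivity, the Araki--Lieb inequality, and positivity and lower
semicontinuity of the relative entropy. They apply to disjoint regions of a
Fermi system because our states are even.

\section{Introduction}

The Euler equations should describe a many-body system when lengths and times
are large compared with the range of the interaction, while the density and the
interaction stay fixed. The formal argument is due to Morrey \cite{Mo}, and its
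rigorous versions rest on Yau's relative entropy method \cite{Ya}. Olla,
Varadhan and Yau \cite{OVY} treated classical particles with a weak noise and
with a kinetic energy modified to keep the velocities bounded. Nachtergaele and
Yau \cite{NY} treated the unmodified Schr\"odinger dynamics of fermions, under an
ergodicity hypothesis and two cutoff assumptions.

To our knowledge \cite{NY} is still the strongest quantum result in this
scaling; see \cite{PS} for the present state of the classical problem. The later
quantum derivations \cite{Ro,CSWZ,CSZ} take a semiclassical limit and rescale the
interaction with the particle number. The derivation \cite{DHM} concerns a
rarefied classical gas.

Cutoffs enter because the energy current is cubic in the momenta, whereas
relative entropy controls only the energy. Even for the BGK equation, the recent
work \cite{Al} handles this by assuming a sixth moment bound together with
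uniform bounds on velocity and temperature. In \cite{NY} it is assumed that, for
all $t\le T_0/\e$,
\begin{equation}\label{NYcut}
\e^3\sum_p e^{cp^2}N_p(t)\le C ,
\end{equation}
and that the third moment of the local particle number stays bounded (the
non-implosion assumption).

The bound \eqref{NYcut} is natural for a classical gas. In a quantum gas the
interaction produces virtual particles of high momentum, a phenomenon familiar
in physics \cite{Ta}. We prove that it rules out \eqref{NYcut}, and even an
exponential bound, for every potential admitted in \cite{NY}. The hypotheses of
\cite[Theorem 2.1]{NY} therefore cannot be met as stated.

The purpose of this paper is to reach the conclusion of that theorem without
either cutoff. The main point is to separate the local equilibrium states into
ergodic components before estimating the currents. Only mean currents then have
to be controlled, and virtual particles do no harm. The stress turns out to need
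no assumption beyond ergodicity. So no cutoff is needed whenever the energy
current drops out of the entropy balance.

\subsection{Schr\"odinger and Euler dynamics}

On the Fermion Fock space over $\e^{-1}\TT$ let
$$
H=\sum_i\tfrac12p_i^2+\sum_{i<l}W(x_i-x_l),\qquad p_i=-i\nabla_i,\qquad
\gamma_t=e^{-itH}\gamma_0e^{itH}.
$$
Write $f_i=f(x_i)$, $x_{il}=x_i-x_l$, $W_{il}=W(x_{il})$, and
$\Re O=(O+O^+)/2$. The particle number, momentum and energy with weight $f$ are
$$
n(f)=\sum_if_i,\qquad m_\alpha(f)=\sum_i\Re f_ip_{i\alpha},\qquad
h(f)=\tfrac12\sum_ip_i\cdot f_ip_i+\tfrac12\sum_{i\ne l}f_iW_{il}.
$$
The stress and the energy current are
\begin{align*}
\sigma_{j\alpha}(f)&=\sum_i\Re p_{ij}f_ip_{i\alpha}
 -\tfrac12\sum_{i\ne l}f_i\,(x_{il})_j\,\partial_\alpha W_{il},\\
J_j(f)&=\tfrac12\sum_i\Re p_{i\alpha}f_ip_{ij}p_{i\alpha}
 +\tfrac12\sum_{i\ne l}\Re f_i\big[W_{il}\delta_{j\alpha}
 -(x_{il})_j\partial_\alpha W_{il}\big]p_{i\alpha}.
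\end{align*}
When no weight is shown it is the indicator $1_Q$. We set
$$
\bu=(n,m,-h),\qquad \bw_j=(m_j,\sigma_{j\cdot},-J_j),\qquad
E=1+\sum_ip_i\cdot1_Q(x_i)p_i+N_Q^2 .
$$
Given $k>4$, let $Y-1$ be the second quantization of the Sobolev form
$\|\cdot\|^2_{H^{k/2}(Q')}$.

With the same sign for the energy component, the Euler equations read
\begin{equation}\label{euler}
\partial_Tq+\partial_jA_j(q)=0,\qquad q=(\rho,\rho v,-e),\qquad
A_j=\big(\rho v_j,\ (\rho v_jv_\alpha+P\delta_{j\alpha})_\alpha,\ -(e+P)v_j\big).
\end{equation}

\subsection{Local equilibrium}

Let $\cS$ be the set of translation invariant, locally normal states $\eta$ over
$\RR^3$ with $\eta(E)<\infty$. We call $\eta$ \emph{stationary} if
$\eta([H,O])=0$ for every gauge invariant polynomial $O$ in the operators
$a(f),a^+(f)$ with $f\in C_c^\infty$.

Each $\eta\in\cS$ has a unique decomposition $\eta=\int\omega\,\nu(d\omega)$ into
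translation ergodic states \cite[Section 4.3]{BR}. Since $\eta(E)<\infty$, almost
every component belongs to $\cS$. The mean entropy
$s(\eta)=\lim\ell^{-3}S(\eta|_{\Lambda_\ell})$ exists and is affine on $\cS$
\cite{LR}.

For $\lambda\in\RR^5$ with $\beta=\lambda^4>0$ define
\begin{equation}\label{psi}
\psi(\lambda)=\sup_{\eta\in\cS}\big[\lambda\cdot\eta(\bu)+s(\eta)\big].
\end{equation}
This is the usual grand canonical quantity, by Lemma \ref{pressure} below. Write
$\lambda=\beta(\mu-|v|^2/2,\,v,\,1)$. A Galilean boost shows that
$\psi=\beta P(\beta,\mu)$. Where $\psi$ is smooth, differentiation gives
\begin{equation}\label{pot}
q=\nabla\psi(\lambda),\qquad A_j=\nabla\psi_j(\lambda),\qquad \psi_j=v_j\psi .
\end{equation}

For a profile $\lambda(X)$ put
$\bu(\lambda)=n(\lambda^0)+m_\alpha(\lambda^\alpha)-h(\lambda^4)$, with the
weights evaluated at $\e x$, and $Z_\e(\lambda)=\Tr e^{\bu(\lambda)}$. For a
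profile $\lambda(T,X)$, the local Gibbs state and the specific relative entropy
are
$$
\omega^\e_T=e^{\bu(\lambda(T,\cdot))}/Z_\e(\lambda(T,\cdot)),\qquad
s_\e(T)=\e^3S(\gamma_{T/\e}\,|\,\omega^\e_T).
$$

\subsection{Assumptions and the main theorems}

\noindent{\bf I. One-phase regime:} The potential $W$ is $C^1$, radial, compactly
supported and superstable:
\begin{equation}\label{ss}
\sum_{i<l}W_{il}\ge c\sum_{z\in\ZZ^3}N_{Q+z}^2-CN
\end{equation}
for all configurations of $N$ points in $\RR^3$. There is an open set $U$ on
which $\psi$ is smooth with positive definite Hessian.

\smallskip
The potentials of \cite{NY} satisfy \eqref{ss}; see \cite{Ru}. On $U$ the map
$\lambda\mapsto q$ is a diffeomorphism, and we use both variables.

\medskip
\noindent{\bf II. Moment assumption:} For some $k>4$,
$$
\limsup_{\e\to0}\int_0^{T_0}\e^3\sum_p|p|^kN_p(T/\e)\,dT<\infty .
$$

\noindent{\bf III. Ergodicity assumption:} Let $\eta\in\cS$ be stationary. Almost
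every ergodic component $\omega$ of $\eta$ with $\omega(\bu)\in\nabla\psi(U)$
carries the Euler currents at $q=\omega(\bu)$:
\begin{itemize}
\item[(a)] $\omega(\sigma_{j\alpha})=\rho v_jv_\alpha+P\delta_{j\alpha}$;
\item[(b)] $\omega(J)=(e+P)v$, provided $\omega(Y)<\infty$.
\end{itemize}

The Boltzmann hypothesis, as it is applied in \cite[Section 6]{NY}, says that
these components are Gibbs states. It implies III by the computation of the
equilibrium currents in \cite[Proposition 10.2]{NY}. The proviso of finite
relative entropy density made there is automatic on $\cS$.

Consider any limit point, as $\e\to0$, of the space-time average
$T_0^{-1}\iint\gamma_{T,X}\,dX\,dT$. We call its ergodic decomposition $\nu$ a
\emph{limit measure}. The ratio $|\omega(J)|/\omega(E)$ measures the mean speed at
which a component transports energy. We describe its tail by
$$
D(K)=\int\big(|\omega(J)|-K\omega(E)\big)_+\,\nu(d\omega).
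$$

\begin{theorem}\label{main}
Assume I, II and III. Let $\lambda(T,X)\in U$ be a smooth solution of
\eqref{euler} on $[0,T_0]$, and let the initial states satisfy $s_\e(0)\to0$. Then
\begin{equation}\label{concl}
\lim_{\e\to0}\ \sup_{T\le T_0}s_\e(T)=0
\end{equation}
if and only if every limit measure satisfies
\begin{equation}\label{tail}
\int_1^\infty\frac{-\log D(K)}{K^2}\,dK=+\infty .
\end{equation}
In that case, for every smooth $f:\TT\to\RR^5$,
\begin{equation}\label{dens}
\lim_{\e\to0}\ \sup_{T\le T_0}\Big|\int f\cdot\big[\gamma_{T,X}(\bu)-q(T,X)\big]dX\Big|=0 .
\end{equation}
\end{theorem}

Condition \eqref{tail} holds, for example, if $D(K)\le Ce^{-cK}$. Since it is
also necessary, it cannot be weakened. The bound \eqref{NYcut} alone would imply
both II and \eqref{tail} (Section \ref{sec:concl}), so the theorem contains that
of \cite{NY}. The non-implosion assumption has disappeared, and the initial
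state need not be exactly local Gibbs.

In the next two theorems nothing is assumed about the time evolution of
$\gamma_0$.

\begin{theorem}\label{free}
Assume only I and III(a).

{\rm(i)} Let $\lambda(T,X)\in U$ be a smooth solution of \eqref{euler} on
$[0,T_0]$ whose temperature does not depend on $X$. If $s_\e(0)$ is bounded, then
$$
\limsup_{\e\to0}\ \sup_{T\le T_0}s_\e(T)\le e^{CT_0}\limsup_{\e\to0}s_\e(0).
$$
In particular $s_\e(0)\to0$ implies \eqref{concl} and \eqref{dens}.

{\rm(ii)} Let $(V,\Pi)$ be any smooth solution on $[0,T_1]\times\TT$ of the
incompressible Euler equations
$\partial_{T}V+V\cdot\nabla V+\nabla\Pi=0$, $\nabla\cdot V=0$. Let
$\beta_0(\mu_0,0,1)\in U$ have density $\rho_0$. For small $\delta>0$ define
$\lambda$ by
$$
\beta=\beta_0,\qquad v=\delta V(\delta T,X),\qquad \mu=\mu_0+\delta^2\Pi(\delta T,X).
$$
If $\limsup_\e s_\e(0)\le\delta^4$, then
$\limsup_\e\sup_{T\le T_1/\delta}s_\e(T)\le C\delta^4$, and for smooth $f$
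$$
\limsup_{\e\to0}\ \sup_{T\le T_1}\Big|\int f\Big[\frac{\gamma_{T/\delta,X}(m)}{\rho_0\delta}
-V(T,X)\Big]dX\Big|\le C_f\,\delta .
$$
The constants do not depend on $\delta$.
\end{theorem}

Part (i) covers, for instance, isothermal shear flows and stationary vortices.
At zero temperature one obtains all smooth compressible flows. Let
$e_0(\rho)=\inf\{\eta(h):\eta\in\cS,\ \eta(n)=\rho\}$, a convex function, and let
$P_0=\rho e_0'-e_0$. A boost shows that the excess energy
$$
e_{\rm ex}(\omega)=\omega(h)-\frac{|\omega(m)|^2}{2\omega(n)}-e_0(\omega(n))
$$
is non-negative. The counterpart of I and III(a) is the following.

\medskip
\noindent{\bf III$_0$. Ergodicity near the ground state:} On an open interval
$I\subset(0,\infty)$ the function $e_0$ is smooth and $e_0''>0$. There are
$c,C>0$ such that almost every ergodic component $\omega$ of a stationary
$\eta\in\cS$, with $\omega(n)\in I$ and $e_{\rm ex}(\omega)\le c$, satisfies
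$$
\Big|\omega(\sigma_{j\alpha})-\frac{\omega(m_j)\omega(m_\alpha)}{\omega(n)}
-P_0(\omega(n))\delta_{j\alpha}\Big|\le Ce_{\rm ex}(\omega).
$$
This holds if those components have the equilibrium stress and the pressure is
Lipschitz in the energy density down to $e_0$.

\begin{theorem}\label{zero}
Let $W$ be as in I and assume III$_0$. Let $(\rho,v)$, with $\rho\in I$, be a
smooth solution on $[0,T_0]$ of
\begin{equation}\label{baro}
\partial_T\rho+\nabla\cdot(\rho v)=0,\qquad
\partial_T(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla P_0(\rho)=0 .
\end{equation}
Put $\lambda=(e_0'(\rho)-|v|^2/2,\,v,\,1)$ and
$\cE_\e(T)=\int[P_0(\rho)-\lambda\cdot\gamma_{T,X}(\bu)]dX$. If $\cE_\e(0)$ is
bounded, then
$$
\limsup_{\e\to0}\ \sup_{T\le T_0}\cE_\e(T)\le e^{CT_0}\limsup_{\e\to0}\cE_\e(0).
$$
There are initial states with $\cE_\e(0)\to0$, and for all such states
\eqref{dens} holds with $e=e_0(\rho)+\rho|v|^2/2$.
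\end{theorem}

The last theorem separates Assumption II from \eqref{NYcut}.

\begin{theorem}\label{tails}
Let $W$ be as in I.

{\rm(i)} If $\e^3\gamma_0(H)$ is bounded and $\e^3\gamma_0(N)$ is bounded away
from zero, then for every $c>0$
$$
\lim_{\e\to0}\int_0^{T_0}\e^3\sum_pe^{c|p|}N_p(T/\e)\,dT=\infty .
$$

{\rm(ii)} For every constant $\lambda$ with $\beta>0$, the Gibbs states
$\omega^\e$ satisfy $\e^3\sum_p|p|^6N_p\le C$ and $\omega^\e(N_Q^r)\le C_r$ for
every $r$.
\end{theorem}

Part (i) applies to the local Gibbs data of \cite{NY}. Part (ii) shows that II
holds in equilibrium at every temperature and chemical potential. It also proves
the non-implosion bound for Gibbs states, which was left open in \cite{NY}.

The statement one would most like is that I and III alone imply \eqref{concl}
for every smooth flow. We have not proved it. When the temperature varies in
space, II and \eqref{tail} remain hypotheses on the dynamics. Nor do we prove III
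or III$_0$ for any potential.

\subsection{Outline of the proof}

We keep the relative entropy scheme of \cite{Ya,OVY,NY}. The treatment of escaping
energy is borrowed from weak-strong uniqueness for measure-valued solutions
\cite{BDS,BF}. Theorems \ref{free}(ii) and \ref{zero} use the comparison
functionals known from kinetic theory \cite{LM,Br}.

{\sl Step 1: Entropy identity.} The derivative of $s_\e$ is the difference between
the microscopic currents and their linearization at the Euler solution. The
energy current is multiplied by $\nabla\beta$.

{\sl Step 2: Local limits.} Averaging over small macroscopic cells gives stationary
states. Some energy may escape to infinite momentum or density in the limit.
Superstability shows that the escaping stress is bounded by the escaping energy.

{\sl Step 3: Ergodic components.} The variational principle \eqref{psi} shows that
relative entropy controls both the escaping energy and the distance of the
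components from the Euler solution. This step involves only expectation values.
It replaces the commuting observables and the large deviation estimate of
\cite{NY}.

{\sl Step 4: Integration.} We conclude by Gronwall's inequality, or by Osgood's
argument when $\nabla\beta\neq0$.

\section{Relative entropy identity}

Two facts are needed here. They are proved in Sections \ref{sec:thermo} and
\ref{sec:calc}. A family of profiles is called \emph{admissible} if it is bounded
in $C^1(\TT)$ and $\beta$ is bounded away from zero on it.

\begin{lemma}\label{pressure}
$\e^3\log Z_\e(\lambda)\to\int\psi(\lambda(X))\,dX$, uniformly on admissible families.
\end{lemma}

Under the hypotheses of each of our theorems, Lemma \ref{coercive} below and
conservation of energy give
\begin{equation}\label{energy}
\int\gamma_{T,X}(E)\,dX\le C\qquad\text{for all $T$ and all small $\e$.}
\end{equation}

\begin{proposition}\label{cons}
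Assume \eqref{energy} and let $\lambda(T,X)$ be smooth. If II holds, then
$$
\frac d{dT}\int\lambda\cdot\gamma_{T,X}(\bu)\,dX
=\int\big[\partial_T\lambda\cdot\gamma_{T,X}(\bu)+\partial_j\lambda\cdot\gamma_{T,X}(\bw_j)\big]dX+O(\e),
$$
with the error measured in $L^1(0,T_0)$. If $\beta$ does not depend on $X$, this
holds without II, and the term containing $J$ is omitted.
\end{proposition}

Now let $\lambda(T,X)\in U$ be smooth, but not necessarily a solution. Since
$S(\gamma_t)$ is constant, Lemma \ref{pressure} shows that $s_\e=\cH_\e+o(1)$
uniformly in $T$, where
$$
\cH_\e(T)=\int\big[\psi(\lambda)-\lambda\cdot\gamma_{T,X}(\bu)\big]dX-\e^3S(\gamma_0).
$$
By \eqref{pot}, the Jacobian of $A_j(q)$ is $A_j'=\psi_j''(\psi'')^{-1}$. Hence
$$
\br:=\partial_T\lambda+(A_j')^{\top}\partial_j\lambda
=(\psi'')^{-1}\big[\partial_Tq+\partial_jA_j(q)\big],
$$
which vanishes for an Euler solution. Also
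$\int\partial_j\lambda\cdot A_j\,dX=\int\partial_j\psi_j\,dX=0$. Proposition
\ref{cons} therefore gives
\begin{equation}\label{ident}
\frac{d\cH_\e}{dT}=-\int\gamma_{T,X}\big(\br\cdot(\bu-q)+\partial_j\lambda\cdot\cR_j\big)dX+O(\e),
\qquad
\cR_j=\bw_j-A_j(q)-A_j'(q)(\bu-q).
\end{equation}
The mass component $\cR_j^0$ is identically zero.

Finally, the entropy of $\gamma_{T/\e}$ relative to the local Gibbs states with
profiles $\lambda\pm\theta f$ is non-negative. For small $\theta>0$ this gives
\begin{equation}\label{weak}
\theta\Big|\int f\cdot\big[\gamma_{T,X}(\bu)-q\big]dX\Big|\le s_\e(T)+C_f\theta^2+o(1),
\end{equation}
uniformly in $T$. Thus \eqref{concl} implies \eqref{dens}.

\section{Bounds on the currents}

Write $E_B=\sum\tau_zE$, the sum being over the unit cubes $Q+z$, $z\in\ZZ^3$,
that make up $B$.

\begin{lemma}\label{bounds}
For every $\theta>0$ the following hold.
\begin{itemize}
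\item[(a)] $\pm n,\pm m_\alpha\le\theta E+C_\theta$, and
 $\pm h,\pm\sigma_{j\alpha}\le CE_{Q'}$.
\item[(b)] $\pm J_j\le\theta Y+C_\theta$. If $k=6$, then also
 $|\omega(J)|^2\le C\omega(E)\omega(Y)$ for $\omega\in\cS$.
\item[(c)] There is a layer $\partial_\ell$ of $O(\ell^2)$ unit cubes around the
 boundary of $\Lambda_\ell$ such that
\begin{equation}\label{ssl}
h(1_{\Lambda_\ell})\ge cE_{\Lambda_\ell}-CE_{\partial_\ell}-C\ell^3 .
\end{equation}
 In particular $\omega(h)\ge c\,\omega(E)-C$ on $\cS$.
\item[(d)] $S(\gamma|_B)\le\theta\gamma(E)+C_\theta$ for every state and every
 rectangular box $B\subset Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the Schwarz inequality, which bounds the expectations of
$n$ and $m$ by $\langle E\rangle^{3/4}$, and from the boundedness of $W$ and
$\nabla W$.

For (b), note that $J$ and $Y$ conserve $N_{Q'}$. Take a unit vector with $N$
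particles in $Q'$. Let $y=\langle Y\rangle$, and let $y_r$ be the expectation of
the second quantized form $\|\cdot\|^2_{H^r(Q')}$. The $i$-th eigenvalue of the
$H^{k/2}(Q')$ form is at least $ci^{k/3}$, so the Pauli principle gives
$N^{1+k/3}\le Cy$. Sobolev interpolation and H\"older's inequality, applied to
the one-particle density matrix, give
\begin{equation}\label{interp}
y_r\le CN^{1-2r/k}y^{2r/k}\le Cy^{(3+2r)/(k+3)},\qquad r=1,2 .
\end{equation}
By the Schwarz inequality,
\begin{equation}\label{Jb}
|\langle J\rangle|\le C\big(\sqrt{y_1y_2}+\sqrt{y_1N^3}\,\big)\le Cy^{7/(k+3)} .
\end{equation}
The exponent is less than one because $k>4$. For $k=6$ we have $y_2,N^3\le Cy$,
which gives the second claim.

For (c), apply \eqref{ss} to the particles in $\Lambda_\ell$. Their interaction
with the other particles is bounded by $CE_{\partial_\ell}$.

For (d), use the Gibbs variational principle with the second quantization of
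$\theta(1-\Delta_B)$, with Neumann boundary conditions. The Neumann eigenvalues
of $B$ are no smaller than those of $Q$.
\end{proof}

Integrating the local Sobolev form over translations gives
\begin{equation}\label{Yav}
\int\gamma_X(Y)\,dX\le1+C\e^3\sum_p(1+|p|^k)N_p .
\end{equation}
So under II we have $\iint\gamma_{T,X}(Y)\,dX\,dT\le C$.

\begin{lemma}\label{coercive}
For small $\e$, uniformly on admissible families and in $\gamma$,
$$
\e^3\big[\gamma(\bu(\lambda))+S(\gamma)\big]\le C-c\int\gamma_X(E)\,dX .
$$
\end{lemma}

\begin{proof}
Put $\bar E=\int\gamma_X(E)dX$. By Lemma \ref{bounds}(a) and the Lipschitz bound
on $\lambda$,
$$
\e^3\gamma(\bu(\lambda))=\int\lambda\cdot\gamma_X(\bu)\,dX+O(\e)\bar E .
$$
Integrate the translates of \eqref{ssl} against $\beta(X)$, with $\ell$ fixed and
large. This gives $\int\beta\,\gamma_X(h)\,dX\ge(c-O(\e))\bar E-C$. The terms with
$n$ and $m$ are at most $\theta\bar E+C_\theta$, by (a). The same holds for
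$\e^3S(\gamma)$, by subadditivity and (d), averaged over the position of the grid.
\end{proof}

Since $Z_\e\ge1$, a bound on $s_\e(0)$ yields \eqref{energy} at $T=0$. A bound on
$\cE_\e(0)$ does the same, as $S\ge0$. The case $\lambda=(0,0,1)$ of the lemma then
gives \eqref{energy} at all times.

\section{Local ergodicity}

Fix $T\le T_0$ and $a>0$. Divide $[0,T]$ into intervals of length at most $a$, and
take a smooth partition of unity on $\TT$ whose supports have diameter at most
$a$. A \emph{cell} $\phi(T',X)$ is the product of the indicator of one interval and
one of these functions. Put $|\phi|=\iint\phi$ and
$$
\gamma^\e_\phi=|\phi|^{-1}\iint\phi(T',X)\,\gamma_{T',X}\,dX\,dT' .
$$

\subsection{The limiting states}

The next lemma holds for any family of states satisfying \eqref{energy}. Only the
assertion about stationarity uses the Schr\"odinger equation. Statements
involving $J$ or $Y$ are made under Assumption II.

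\begin{lemma}\label{limits}
Along a subsequence, for every cell $\phi$:
\begin{itemize}
\item[(a)] $\gamma^\e_\phi$ converges in trace norm on each bounded region to a
 stationary state $\eta_\phi\in\cS$.
\item[(b)] The limits $\bar O_\phi=\lim\gamma^\e_\phi(O)$ exist for $O=\bu,\bw_j,E,Y$.
 The defects $\df O=\bar O_\phi-\eta_\phi(O)$ satisfy
$$
\df n=\df m=\df J=0,\qquad 0\le c\df E\le\df h,\qquad |\df\sigma|\le C\df E .
$$
\item[(c)] $T\limsup_\e\e^3S(\gamma_0)\le\sum_\phi|\phi|\,s(\eta_\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{energy}, $\gamma^\e_\phi(E_{\Lambda_\ell})$ is bounded for each $\ell$.
Since $\Tr e^{-\theta E_{\Lambda_\ell}}<\infty$ for all $\theta>0$, the restrictions
to $\Lambda_\ell$ are precompact in trace norm, and likewise for translates of
$\Lambda_\ell$. A diagonal argument gives the limits. As $\phi$ is Lipschitz in
$X$, we have $\gamma^\e_\phi(\tau_zO)-\gamma^\e_\phi(O)=O(\e)$ for bounded local $O$
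and for the observables in (b). So $\eta_\phi$ is translation invariant, and
translates have equal defects.

The defect is linear and vanishes on bounded observables. By Lemma \ref{fatou} it
is non-negative on non-negative forms. Thus $\pm O\le\theta Z+C_\theta$ implies
$|\df O|\le\theta\df Z$, for $Z=E_B$ or $Z=Y$. Together with Lemma
\ref{bounds}(a),(b), this proves the claims on $n,m,J$ and $\sigma$. Taking
defects in \eqref{ssl} gives $\ell^3\df h\ge(c\ell^3-O(\ell^2))\df E$, and we take
$\ell$ large.

Let $O$ be a polynomial as in the definition of stationarity. Its commutator with
the kinetic energy is bounded. Its commutator with the potential energy is bounded
by $C(1+N_B)^{3/2}$ for some cube $B$, because
$$
\Big\|\int\bar f(x)\,(W*n)(x)\,a_x\Psi\,dx\Big\|\le C\|N_B^{3/2}\Psi\| .
$$
Here $(W*n)(x)=\sum_lW(x-x_l)$. Since $(1+N_B)^{3/2}\le\theta E_B+C_\theta$, the
commutator $[H,O]$ has no defect. By the Schr\"odinger equation
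$\gamma^\e_\phi([H,O])=O(\e)$, so $\eta_\phi$ is stationary.

For (c), tile the torus with translates of $\Lambda_\ell$, and cut what is left into
$O(\ell\e^{-2})$ boxes with sides at most one. Use subadditivity and Lemma
\ref{bounds}(d), and average over the position of the tiling. This gives
$$
\e^3S(\gamma_{T'/\e})\le\ell^{-3}\int S(\gamma_{T',X}|_{\Lambda_\ell})\,dX+O(\ell\e).
$$
Integrating in $T'$ and using concavity,
$T\e^3S(\gamma_0)\le\sum|\phi|\ell^{-3}S(\gamma^\e_\phi|_{\Lambda_\ell})+O(\ell\e)$.
Lower semicontinuity of the entropy relative to the state proportional to
$e^{-\theta E_{\Lambda_\ell}}$ gives
$$
\limsup_\e S(\gamma^\e_\phi|_{\Lambda_\ell})\le S(\eta_\phi|_{\Lambda_\ell})+\theta\ell^3\df E .
$$
Let $\theta\to0$ and then $\ell\to\infty$.
\end{proof}

\subsection{Basic estimate}

Let $\nu_\phi$ be the ergodic decomposition of $\eta_\phi$, and let $D_\phi(K)$ be
defined like $D(K)$ with $\nu_\phi$ in place of $\nu$. Fix a compact set
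$\cC\subset U$ and a point $\lambda\in\cC$, and put
$$
q=\nabla\psi(\lambda),\qquad F_\phi=\psi(\lambda)-\lambda\cdot\bar\bu_\phi-s(\eta_\phi),
\qquad g(x)=\min(x,x^2).
$$
Let $\bar\cR_j$ be $\cR_j$ with $\bu,\bw_j$ replaced by their limits in the cell $\phi$.

\begin{proposition}\label{basic}
With constants depending only on $W$ and $\cC$,
\begin{equation}\label{control}
\df h+\int g\big(|\omega(\bu)-q|\big)\,\nu_\phi(d\omega)\le CF_\phi .
\end{equation}
Under III(a), $|\bar\cR_j^\alpha|\le CF_\phi$ for $\alpha=1,2,3$. Under II and III,
$|\bar\cR_j^4|\le CKF_\phi+D_\phi(K)$ for all $K\ge1$.
\end{proposition}

\begin{proof}
By Lemma \ref{limits}(b),
$F_\phi=\beta\df h+\psi(\lambda)-\lambda\cdot\eta_\phi(\bu)-s(\eta_\phi)$.
Choose $r_0>0$ such that, uniformly on $\cC$,
$$
\psi(\lambda+\xi)\le\psi(\lambda)+\xi\cdot q+C|\xi|^2\qquad\text{for }|\xi|\le r_0,
$$
and such that the closed ball of radius $r_0$ about $q$ lies in a fixed compact
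subset of $\nabla\psi(U)$.

Let $\xi(\omega)$ be measurable with finitely many values $\xi_i$, all with
$|\xi_i|\le r_0$. Its level sets split $\eta_\phi$ into a finite mixture of states
$\eta_i\in\cS$. By \eqref{psi},
$s(\eta_i)\le\psi(\lambda+\xi_i)-(\lambda+\xi_i)\cdot\eta_i(\bu)$. Since $s$ is
affine, we obtain
$$
F_\phi\ge\beta\df h+\int\big[\xi(\omega)\cdot(\omega(\bu)-q)-C|\xi(\omega)|^2\big]\nu_\phi(d\omega).
$$
By dominated convergence this extends to all measurable $\xi$ with $|\xi|\le r_0$.
Take $\xi=\theta z/\max(1,|z|)$, with $z=\omega(\bu)-q$ and $\theta$ small. The
integrand is then at least $\theta g(|z|)/2$, which proves \eqref{control}.

Next, $\bar\cR_j=\df\cR_j+\int\omega(\cR_j)\,\nu_\phi(d\omega)$, and
$|\df\cR_j|\le C\df h$ by Lemma \ref{limits}(b). We split the integral in two.

If $|z|\le r_0$, Assumption III gives
$\omega(\cR_j)=A_j(q+z)-A_j(q)-A_j'(q)z$. This is bounded by $Cg(|z|)$.

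If $|z|>r_0$, Lemma \ref{bounds}(c) gives
$\omega(E)\le C(1+|\omega(h)|)\le Cg(|z|)$. Every term of $\omega(\cR_j)$ except the
energy current is bounded by $C\omega(E)$, by Lemma \ref{bounds}(a). For the energy
current we use
$|\omega(J)|\le K\omega(E)+(|\omega(J)|-K\omega(E))_+$.

Both claims now follow from \eqref{control}.
\end{proof}

\section{Relative entropy estimate}

\begin{proposition}\label{gron}
Assume I, II and III, and let $s_\e(0)$ be bounded. Let $\lambda(T,X)\in\cC$ be
smooth, with $|\nabla_X\lambda|\le L$ for some $L>0$ and $|\br|\le\bar r$. Every
sequence $\e\to0$ has a subsequence which determines a limit measure and along which
$s_\e$ converges uniformly to a function $\cH\ge0$. For $K\ge1$ and $T\le T_0$,
\begin{equation}\label{ineq}
\cH(T)\le\cH(0)+C(KL+\bar r)\int_0^T\cH+CT\bar r^2/L+CLT_0D(K),
\end{equation}
where $C$ depends only on $W$ and $\cC$. If $\beta$ does not depend on $X$, then I
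and III(a) suffice, and \eqref{ineq} holds with $K=1$ and without the last term.
\end{proposition}

\begin{proof}
By Lemma \ref{bounds}, the integral in \eqref{ident} is at most
$C_\theta+\theta\int\gamma_{T,X}(Y)dX$ in absolute value, for every $\theta>0$. If
$\nabla\beta=0$ it is simply bounded. So $\cH_\e$ is equicontinuous up to an error
$O(\e)$. We choose a subsequence along which $\cH_\e$ converges uniformly, and
$\e^3S(\gamma_0)$ and the space-time average of $\gamma_{T,X}$ converge as well.

Fix $T$ and $a$, and pass to the further subsequence of Lemma \ref{limits}. In each
cell, freeze $\lambda$, its derivatives and $\br$ at one point. The expectations of
$\bu$ and $\bw_j$ are bounded in $L^1(dT\,dX)$, so this costs $O(a)$. Lemma
\ref{limits}(c) then gives
\begin{equation}\label{sumF}
\sum_\phi|\phi|F_\phi\le\int_0^T\cH+O(a).
\end{equation}
By \eqref{control},
$$
\bar r\,|\bar\bu_\phi-q|\le C\bar r\big(F_\phi+\sqrt{F_\phi}\,\big)
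\le C(\bar r+L)F_\phi+C\bar r^2/L .
$$
Insert this and Proposition \ref{basic} into the time integral of \eqref{ident}:
$$
\cH(T)-\cH(0)\le C\sum_\phi|\phi|\big[(KL+\bar r)F_\phi+\bar r^2/L+LD_\phi(K)\big]+O(a).
$$
Complete the cells to a partition of $[0,T_0]\times\TT$. Uniqueness of the ergodic
decomposition gives $\sum|\phi|\nu_\phi=T_0\nu$ for the completed family. Hence
$\sum|\phi|D_\phi\le T_0D$. Now use \eqref{sumF} and let $a\to0$. If
$\nabla\beta=0$, the component $\cR^4_j$ does not occur in \eqref{ident}.
\end{proof}

\subsection{Proof of the main theorems at positive temperature}\label{sec:concl}

\begin{proof}[ of Theorem \ref{main}]
Here $\bar r=0$ and $\cH(0)=0$. Assume \eqref{tail}. By \eqref{ineq}, the function
$y(T)=\int_0^T\cH$ satisfies
$$
y'\le C\big(Ky+D(K)\big)\qquad\text{for all }K\ge1 .
$$
Under II we have $\int|\omega(J)|\,d\nu<\infty$, so $D$ is continuous and decreases to
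zero. For $i\ge1$ let $K_i$ be the least $K\ge1$ with $D(K)\le e^{-i}$. While
$e^{-i}\le y\le e^{1-i}$ we have $y'\le2CK_iy$. So $y$ needs a time at least
$1/(2CK_i)$ to cross this interval. But
$$
\sum_i\frac1{K_i}=\int_1^\infty\#\{i:K_i\le K\}\,\frac{dK}{K^2}
\ge\int_1^\infty\frac{-\log D(K)-1}{K^2}\,dK=\infty .
$$
Therefore $y$ cannot leave zero in finite time, and $\cH\equiv0$. The sequence
$\e\to0$ was arbitrary, so \eqref{concl} holds. It implies \eqref{dens} by
\eqref{weak}.

Conversely, assume \eqref{concl} and let $\nu$ be a limit measure. Use \eqref{sumF}
with $T=T_0$ and $\cH=0$, together with \eqref{control}, and let $a\to0$. We find
that $\omega(\bu)\in\nabla\psi(\cC)$ for $\nu$-almost every $\omega$. By III(b),
$|\omega(J)|\le C\le C\omega(E)$. Thus $D(K)=0$ for large $K$, and \eqref{tail} holds.
\end{proof}

We can now justify the comparison with \cite{NY}. Clearly \eqref{NYcut} implies II
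with $k=6$. Let $N_\omega(dp)$ be the momentum distribution of $\omega\in\cS$, and put
$t_M(\omega)=\int_{|p|>M}|p|^6N_\omega(dp)$ for $M\ge1$. Then
$\omega(Y)\le CM^4\omega(E)+Ct_M(\omega)$, and Lemma \ref{bounds}(b) gives
$$
|\omega(J)|\le CM^2\omega(E)+Ct_M(\omega).
$$
Under \eqref{NYcut} we would have $\int t_M\,d\nu\le Ce^{-cM^2/2}$. Hence $D$ would
decay exponentially.

\medskip
\begin{proof}[ of Theorem \ref{free}]
Part (i) follows from \eqref{ineq}, with $\bar r=0$, by Gronwall's inequality.

In (ii), for small $\delta$ the profile stays in a fixed compact set, and we can take
$L=C\delta$. The functions $\rho$, $e$ and $P$ differ from constants by $O(\delta^2)$.
Their spatial derivatives are $O(\delta^2)$ and their time derivatives are
$O(\delta^3)$. Since $\nabla\cdot v=0$, the mass and energy equations hold up to
$O(\delta^3)$. At constant temperature $\nabla P=\rho\nabla\mu$. So the momentum
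equation holds up to
$$
\rho\,\delta^2\big(\partial_TV+V\cdot\nabla V+\nabla\Pi\big)+O(\delta^4)=O(\delta^4).
$$
Thus we can take $\bar r=C\delta^3$. For $T\le T_1/\delta$, \eqref{ineq} becomes
$\cH(T)\le C\delta^4+C\delta\int_0^T\cH$, and so $\cH\le C\delta^4$. The statement on
the momentum follows from \eqref{weak}, with $\theta=\delta^2$, and from
$\rho v=\rho_0\delta V+O(\delta^3)$.
\end{proof}

\subsection{Zero temperature}

\begin{proof}[ of Theorem \ref{zero}]
Put $\mu=e_0'(\rho)$. The equations \eqref{baro} give
$$
\partial_Tv+v\cdot\nabla v+\nabla\mu=0,\qquad
\partial_T\mu+v\cdot\nabla\mu=-P_0'\,\nabla\cdot v ,
$$
and $\int\partial_TP_0\,dX=\int(P_0-\rho P_0')\nabla\cdot v\,dX$. Since $\lambda^4=1$,
Proposition \ref{cons} applies without II. It yields
$$
\frac{d\cE_\e}{dT}=-\int\partial_jv_\alpha\,\gamma_{T,X}(\cR_{j\alpha})\,dX+O(\e),
$$
where
$$
\cR_{j\alpha}=\sigma_{j\alpha}-v_jm_\alpha-m_jv_\alpha+v_jv_\alpha n
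-\big[P_0(\rho)+P_0'(\rho)(n-\rho)\big]\delta_{j\alpha}.
$$
For $\omega\in\cS$ write $\rho'=\omega(n)$ and $m'=\omega(m)$. Then
$$
F(\omega):=P_0(\rho)-\lambda\cdot\omega(\bu)
=e_{\rm ex}(\omega)+\frac{|m'-\rho'v|^2}{2\rho'}
+\big[e_0(\rho')-e_0(\rho)-e_0'(\rho)(\rho'-\rho)\big],
$$
with the first two terms zero if $\rho'=0$. All three terms are non-negative.

Let $f_0>0$ be a small constant. If $F(\omega)\le f_0$, then $\rho'\in I$ and
$|\rho'-\rho|^2\le CF(\omega)$. Moreover
$$
\omega(\cR_{j\alpha})=\Big[\omega(\sigma_{j\alpha})-\frac{m'_jm'_\alpha}{\rho'}-P_0(\rho')\delta_{j\alpha}\Big]
+\frac{(m'-\rho'v)_j(m'-\rho'v)_\alpha}{\rho'}+O(|\rho'-\rho|^2).
$$
By III$_0$ this is bounded by $CF(\omega)$, for almost every component of
$\eta_\phi$. If $F(\omega)>f_0$, we use $F(\omega)\ge c\,\omega(E)-C$, which follows from
Lemma \ref{bounds}(a),(c). It gives $|\omega(\cR_{j\alpha})|\le C\omega(E)\le CF(\omega)$.

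With Lemma \ref{limits}(b), we obtain in each cell
$$
|\bar\cR_{j\alpha}|\le CF_\phi,\qquad
F_\phi:=\df h+\int F\,d\nu_\phi=P_0(\rho)-\lambda\cdot\bar\bu_\phi .
$$
As in Proposition \ref{gron}, every uniform limit $\cE$ of $\cE_\e$ satisfies
$\cE(T)\le\cE(0)+C\int_0^T\cE$. Gronwall's inequality gives the stated bound.

The same two cases show that $|\bar\bu_\phi-q|\le C(F_\phi+\sqrt{F_\phi})$, and this
does not use stationarity. Given times $T_\e\to T$, apply it to the time-independent
family $\gamma_{T_\e/\e}$. If $\cE_\e(0)\to0$, then $\sum|\phi|F_\phi=O(a)$, and
\eqref{dens} follows on letting $a\to0$.

Initial states with $\cE_\e(0)\to0$ are given by the product construction in the next
section, applied to boosted near-minimizers for $e_0$.
\end{proof}

\section{Thermodynamics}\label{sec:thermo}

\begin{proof}[ of Lemma \ref{pressure}]
By Lemma \ref{bounds}, $\psi$ is finite for $\beta>0$. Being convex, it is continuous.
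By compactness it suffices to consider admissible profiles $\lambda_\e$ converging
uniformly to some $\lambda$. Recall that
$$
\log Z_\e(\lambda_\e)=\max_\gamma\big[\gamma(\bu(\lambda_\e))+S(\gamma)\big].
$$

{\it Upper bound:} The maximizers satisfy \eqref{energy}, by Lemma \ref{coercive} and
$Z_\e\ge1$. Apply Lemma \ref{limits} to them, as a time-independent family with $T=1$.
Let $\lambda_\phi$ be a value of $\lambda$ in the cell $\phi$. Since $\df h\ge0$,
$$
\limsup_\e\e^3\log Z_\e\le\sum_\phi|\phi|\big[\lambda_\phi\cdot\eta_\phi(\bu)+s(\eta_\phi)\big]+O(a)
\le\sum_\phi|\phi|\,\psi(\lambda_\phi)+O(a).
$$
Now let $a\to0$.

{\it Lower bound:} Let $\eta\in\cS$. Choose a smooth $\chi$ with $0\le\chi\le1$ and
$|\nabla\chi|\le1$. We require it to be supported in $\Lambda_\ell$, farther from the
boundary than the range of $W$, and to equal one on a cube $B$ of side $\ell-O(1)$.

Let $\eta_\chi$ be the localized state \cite{Le}. Its reduced density matrices are those
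of $\eta$, multiplied by $\chi$ in each variable. Its total number, momentum and energy
are therefore given by $\ell^3\eta(\bu)+O(\ell^2)$, and $\eta_\chi|_B=\eta|_B$. The
Araki--Lieb inequality, subadditivity and Lemma \ref{bounds}(d) give
$$
S(\eta_\chi)\ge S(\eta|_B)-S(\eta_\chi|_{\Lambda_\ell\setminus B})\ge S(\eta|_B)-O(\ell^2).
$$
Given $\theta>0$, choose finitely many states such that, for each value of $\lambda$, one
of them attains \eqref{psi} to within $\theta$. Tile the torus with translates of
$\Lambda_\ell$, leaving the remainder empty. In each tile put $\eta_\chi$ for the state
that suits the local value of $\lambda$. Different tiles do not interact. Use the product
as a trial state, and let $\e\to0$, then $\ell\to\infty$, then $\theta\to0$. This gives
$\liminf\e^3\log Z_\e\ge\int\psi(\lambda)\,dX$.
\end{proof}

\section{Calculation of the currents}\label{sec:calc}

\begin{proof}[ of Proposition \ref{cons}]
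For a smooth weight $f$, direct commutation gives
\begin{align*}
i[H,n(f)]&=m_j(\partial_jf),\\
i[H,m_\alpha(f)]&=\sum_i\Re p_{ij}(\partial_jf)_ip_{i\alpha}-\tfrac14n(\Delta\partial_\alpha f)
 -\tfrac12\sum_{i\ne l}(f_i-f_l)\,\partial_\alpha W_{il},\\
i[H,h(f)]&=\tfrac12\sum_i\Re p_{i\alpha}(\partial_jf)_ip_{ij}p_{i\alpha}
 +\tfrac12\sum_{i\ne l}\Re\big[W_{il}(\partial_\alpha f)_i-(f_i-f_l)\,\partial_\alpha W_{il}\big]p_{i\alpha}.
\end{align*}
In each $N$-particle sector the interaction is bounded, so the evolution preserves the
Sobolev spaces $H^1$ and $H^2$. By density, the time-integrated form of the first two
identities holds for wave functions in $H^1$, and that of the third for wave functions in
$H^2$. Under II, the eigenvectors of $\gamma_t$ with non-zero eigenvalue lie in $H^2$ for
almost every $t$, and hence for all $t$. We sum over eigenvectors and sectors by dominated
convergence, using \eqref{energy}, \eqref{Jb} and \eqref{Yav}.

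For a macroscopic function $\varphi$ we have
$\int\varphi(X)\,\tau_{X/\e}h\,dX=\e^3h(f)$, where $f(x)=\int_Q\varphi(\e(x-z))\,dz$. The
same holds for the other observables. Derivatives of $f$ of order $r$ are $O(\e^r)$. In
particular
$$
f_i-f_l=x_{il}\cdot(\nabla f)_i+O(\e^2)
$$
within the range of $W$. The leading terms are $\sigma_{j\alpha}(\partial_jf)$ and
$J_j(\partial_jf)$. After rescaling time, the remainders are bounded by
$C\e\int\gamma_{T,X}(E)dX$ for the momentum, and by $C\e\int\gamma_{T,X}(Y)dX$ for the
energy, as in \eqref{Jb}.

If $\beta$ does not depend on $X$, then $h(\beta)=\beta H$ and the third identity is not
needed.
\end{proof}

\section{High momenta in stationary states}

\subsection{Absence of exponential moments}

\begin{proof}[ of Theorem \ref{tails}(i)]
Suppose that the integral stays bounded along a sequence. By Lemma \ref{limits}, applied
with a single cell, the space-time averages have a stationary limit $\eta\in\cS$ with
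$\eta(n)>0$. The averaged momentum distributions converge weakly to $N_\eta$, so
$\int e^{c|p|}N_\eta(dp)<\infty$. We show that no such state exists.

Let $\Omega$ be the cyclic vector of $\eta$. For $z\in\mathbb C^3$ and $l=0,1,\dots$ define
$$
a_l(z)=(2\pi)^{-3/2}\int_{l\le|p|<l+1}e^{ip\cdot z}\,\hat a_p\,dp .
$$
These are bounded operators, because the particles are fermions. They are holomorphic in
$z$, and
$$
\|a_l(z)\|\le C(l+1)e^{(l+1)|\Im z|},\qquad \|a_l(z)\Omega\|\le Ce^{(l+1)|\Im z|-cl/2}.
$$
In a product $a_{l_1}(z_1)\cdots a_{l_r}(z_r)\Omega$, anticommute the factor with the largest
index to the right. This shows that the sum $\Psi_r(z_1,\dots,z_r)$ over all indices converges
uniformly on $\max_i|\Im z_i|\le c/(4r)$. The reduced density matrices
$\Gamma_r(x;y)=\langle\Psi_r(y),\Psi_r(x)\rangle$ therefore extend to bounded holomorphic
functions in a tube around the real domain.

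Stationarity, tested on quartic monomials, is the second equation of the BBGKY hierarchy:
\begin{align*}
\big[W(x_1-x_2)-W(y_1-y_2)\big]\Gamma_2(x;y)&=\tfrac12(\Delta_x-\Delta_y)\Gamma_2(x;y)\\
-\sum_{i=1,2}\int W(w)\big[\Gamma_3(x,x_i-w;\,&y,x_i-w)-\Gamma_3(x,y_i-w;\,y,y_i-w)\big]dw .
\end{align*}
The right side is real analytic on $\RR^{12}$. The left side vanishes when $|x_1-x_2|$ and
$|y_1-y_2|$ both exceed the range of $W$. So both sides vanish identically.

By \eqref{ss}, $W$ is not zero. Hence $\Gamma_2$ vanishes on an open set, and by analyticity
everywhere. It follows that $\eta(N_B(N_B-1))=0$, and so $\eta(N_B)\le1$, for every cube $B$.
This contradicts $\eta(N_B)=|B|\,\eta(n)$ for large $B$.
\end{proof}

\subsection{Polynomial moments in equilibrium}

\begin{proof}[ of Theorem \ref{tails}(ii)]
Write the Gibbs state as $\omega\propto e^{-\beta G}$, where
$$
G=\sum_i\xi(p_i)+\sum_{i<l}W_{il},\qquad \xi(p)=\tfrac12|p-v|^2-\mu .
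$$
It is translation invariant, and $\omega(E)\le C$ by Lemma \ref{coercive}. We apply Lemma
\ref{eeb} twice.

{\it Particle number:} Let $\chi^2(x)=e^{-|x|/\ell^2}$, with $|x|$ the distance on the torus
and $\ell$ a large fixed integer. Put
$$
\cN=n(\chi^2),\qquad \cQ=\int\chi^2(z)N_{Q+z}^2\,dz,\qquad \Phi_i=\sum_{l\ne i}W_{il}.
$$
Then $\omega(\cQ)\le C$. The function $\chi^2$ varies by a factor $1+O(1/\ell)$ over a cube of
side $\ell$. Integrating the translates of the potential part of \eqref{ssl} against $\chi^2$
therefore gives
\begin{equation}\label{wss}
\sum_i\chi^2(x_i)\Phi_i\ge c\cQ-C,\qquad \sum_i\chi^2(x_i)|\Phi_i|\le C\cQ .
\end{equation}

Fix $r\ge2$. Let $\cN_r$ be the sum of $\chi^2(x_{i_1})\cdots\chi^2(x_{i_r})$ over $r$-tuples of
distinct particles. Then $\cN_r=\cN^r+O((1+\cN)^{r-1})$, and this remains true if one particle
is left out. With $f_p$ the normalized plane waves, define
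$$
O_{\bf p}=a(\chi f_{p_1})\cdots a(\chi f_{p_r}),\qquad
\kappa_{\bf p}=\omega(O_{\bf p}^+O_{\bf p}),\qquad \xi_{\bf p}=\sum_s\xi(p_s).
$$
We have $\sum\kappa_{\bf p}=\omega(\cN_r)$ and $\|O_{\bf p}\|^2\le C\e^{3r}$.

We bound $\sum_{\bf p}\omega(O_{\bf p}^+[O_{\bf p},G])$ from below. For the kinetic part use
$$
\Re\langle\chi^2\Psi,\xi(p)\Psi\rangle=\langle\chi\Psi,\xi(p)\chi\Psi\rangle-\tfrac12\|(\nabla\chi)\Psi\|^2
$$
and $|\nabla\chi|\le\chi$. Its contribution is at least $\sum(\xi_{\bf p}-C)\kappa_{\bf p}$. The
potential part is the expectation of
$$
\sum_{i_1,\dots,i_r\ \rm distinct}\ \prod_s\chi^2(x_{i_s})\Big[\sum_s\Phi_{i_s}-\sum_{s<s'}W_{i_si_{s'}}\Big].
$$
By \eqref{wss} this function is at least
$$
r(c\cQ-C)\cN^{r-1}-C\cQ(1+\cN)^{r-2}-C\cN_r\ \ge\ -C(1+\cQ+\cN_r).
$$
For the last inequality, note that the terms containing $\cQ$ have a non-negative sum when $\cN$
is large. Altogether,
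$$
\sum_{\bf p}\omega(O_{\bf p}^+[O_{\bf p},G])\ge\sum_{\bf p}(\xi_{\bf p}-C_1)\kappa_{\bf p}-C .
$$
Apply Lemma \ref{eeb} to each term, with $t=\beta(\xi_{\bf p}-C_1)-1$. All sums are finite at
fixed $\e$, and we obtain
$$
\omega(\cN_r)\le C+C\e^{3r}\sum_{\bf p}e^{-\beta\xi_{\bf p}}\le C .
$$
Hence all moments of $N_{Q'}$ are bounded uniformly in $\e$.

{\it Momentum:} We have $[a_p,G]=\xi(p)a_p+b_p$, where $b_p$ is the Fourier coefficient of
$b_x=(W*n)(x)a_x$. Put $B_p=\omega(b_p^+b_p)$. Lemma \ref{eeb}, with $O=a_p$ and
$t=\beta\xi(p)/2$, gives
$$
\tfrac12\xi(p)N_p\le\sqrt{N_pB_p}+\beta^{-1}e^{-\beta\xi(p)/2}.
$$
For $\xi(p)\ge1$ it follows that $N_p\le4B_p/\xi(p)^2+Ce^{-\beta\xi(p)/2}$. Since $W\in C^1$,
$$
M_6:=\e^3\sum_p|p|^6N_p\le C+C\int_Q\omega(\nabla b_x^+\nabla b_x)\,dx
\le C+C\omega\Big(N_{Q'}^2\int_{Q'}\nabla a^+_x\nabla a_x\,dx+N_{Q'}^3\Big).
$$
In particular $M_6$ is finite at fixed $\e$. Now take $k=6$. By the first inequality in
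\eqref{interp}, $N^2y_1\le CN^{8/3}y^{1/3}\le\theta y+C_\theta N^4$. With \eqref{Yav} this gives
$$
M_6\le C\theta M_6+C_\theta\big(1+\omega(N_{Q'}^4)\big).
$$
Choosing $\theta$ small completes the proof.
\end{proof}

\section{Appendix. Two inequalities}

The first inequality is a form of Fatou's lemma.

\begin{lemma}\label{fatou}
Let $Z\ge1$ be self-adjoint, and let $O$ be a form with $0\le O\le CZ$. If $\gamma_n\to\eta$ in
trace norm and $\gamma_n(Z)$ is bounded, then $\eta(O)\le\liminf\gamma_n(O)$.
\end{lemma}

\begin{proof}
By the spectral theorem $\eta(Z)<\infty$. The positive operators
$\alpha_n=Z^{1/2}\gamma_nZ^{1/2}$ are uniformly bounded and converge weakly to
$Z^{1/2}\eta Z^{1/2}$. Write $O=Z^{1/2}b^2Z^{1/2}$ with $b\ge0$ bounded. For an orthonormal basis
$(f_i)$ we have $\gamma_n(O)=\sum_i\langle bf_i,\alpha_nbf_i\rangle$. Now apply Fatou's lemma for
sums.
\end{proof}

The second is the energy-entropy balance inequality of Roepstorff, Araki and Sewell
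\cite[Theorem 5.3.15]{BR}, in the form used above.

\begin{lemma}\label{eeb}
Let $\omega\propto e^{-\beta G}$, and let $O$ be bounded with $\omega(O^+[O,G])$ finite. Then for
every real $t$,
$$
\beta\,\omega(O^+[O,G])\le t\,\omega(O^+O)+\|O\|^2e^{-t}.
$$
\end{lemma}

\begin{proof}
Let $G$ have eigenvalues $g_i$, with Gibbs weights $\omega_i$. For real $x$ we have
$x\le t+e^{x-t}$. Take $x=\beta(g_l-g_i)$, multiply by $\omega_l|O_{il}|^2$, and sum over $i$ and
$l$. Since $\omega_le^x=\omega_i$, the last term sums to $e^{-t}\omega(OO^+)$.
\end{proof}

\end{document}
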